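\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rees}{Rees}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
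\newcommand{\tD}{\mathsf{D}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{Nonlinear equations of Rees algebras below the threshold degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a rational map $\PP^{n-1}\dashrightarrow\PP^n$ with finitely many base points, Bus\'e, Chardin and Simis described the torsion of the symmetric algebra of the base ideal from a threshold degree on. We describe it in every degree, by a minimal complex of three free modules. It follows that their threshold is optimal and that their vanishing theorem needs no hypothesis on the base points. For a general rational plane curve of any degree, in characteristic zero, we determine the Hilbert function of the Rees algebra, the minimal free resolutions of its graded parts, and the number of its minimal equations in each bidegree. All three are governed by maximal rank. For general surfaces we show that maximal rank fails.
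\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $R:=k[X_1,\ldots,X_n]$, $n\geq2$, be standard graded with maximal ideal $\im$, and let $I$ be generated by linearly independent forms $f_0,\ldots,f_n$ of degree $d$. We always suppose $\dim R/I\leq1$, so that the map $\phi:\PP^{n-1}\dashrightarrow\PP^n$ given by these forms has finitely many base points. Put $R':=k[T_0,\ldots,T_n]$ and $S:=R\otimes_kR'$. Let $J$ be the kernel of
$$S\longrightarrow\cs_I^*:=\sym_R(I)/H^0_\im(\sym_R(I)),$$
and let $J\lr{\ell}$ be the ideal generated by its elements of degree at most $\ell$ in the $T_i$. If $I$ is $\im$-primary, then $\cs_I^*=\rees_R(I)$. For a bigraded $S$-module, a single subscript $\mu$ denotes the part of degree $\mu$ in the $X_i$, which is a graded $R'$-module.

The main theorem of Bus\'e, Chardin and Simis \cite[Theorem 1]{BCS} assumes that
\begin{equation}\tag{F}
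I_\ip\text{ can be generated by }\dim R_\ip+1\text{ elements, for every prime }\ip\supset I.
\end{equation}
It attaches to $I$ a threshold degree $\mu_0(I)$. It then states that, for $\mu\geq\mu_0(I)$, the modules $H^i_\im(\sym_R(I))_\mu$ vanish for $i>0$, and the modules $(J\lr{\ell}/J\lr{\ell-1})_\mu$, $\ell\geq2$, are free of known ranks. For general forms in characteristic zero, $\mu_0(I)=\lfloor(n-1)(d-1)/2\rfloor$, and this covers the upper half of the degrees in which the torsion lives. Our subject is the lower half.

Some information in all degrees is available through duality. For $n=2$, Jouanolou's duality presents the torsion as the kernel of an explicit matrix; see Bus\'e \cite{Bu} and Kustin, Polini and Ulrich \cite{KPU}. Cid-Ruiz, Polini and Ulrich \cite{CPU} extended this duality to any $n$. Their hypotheses hold for $\im$-primary ideals, but with base points they require $I$ to be saturated and generically a complete intersection.

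Duality does not by itself give the generators of the kernel. Finding those of $J$ is a standing problem already for plane curves \cite{Cox,DA}. For three general binary forms, the results of \cite{Bu,KPU} and of Madsen \cite{Ma} reach the degrees $\mu\leq1$ and those next to or above the threshold. Boij, Fr\"oberg and Lundqvist \cite{BFL} computed the Hilbert function of $I^\nu$ in this case for $\nu\geq d-2$, and stated two conjectures for any $n$. Ballico \cite{Ba} studied the Hilbert function of general unions of lines in multiprojective spaces, leaving rational curves to conjectures.

Section 2 contains the structural result (Theorem~\ref{main}). In each degree $\mu\geq0$, a minimal complex $P^0\to P^1\to P^2$ with explicit terms computes the local cohomology of the symmetric algebra. The theorem of \cite{BCS} is the case $P^1=P^2=0$. We obtain its vanishing statement without (F), and we show that this statement fails in degree $\mu_0(I)-1$.

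For general forms one would like more, namely that $P^0\to P^1$ have maximal rank in each degree. Section 3 shows that this is false for $n=3$. There we resolve $J_1$, which proves the first conjecture of \cite{BFL} for $n=3$ and disproves the second.

Section 4 is the core of the paper. It shows that for $n=2$ maximal rank does hold when $\mu\geq1$, together with two finer maximal rank properties (Theorem~\ref{curves}). This gives the minimal resolution of $\rees_R(I)_\mu$ in all the degrees left open. It also shows that $J$ has exactly
$$\max\{0,\ j(\mu,\nu)-2j(\mu-1,\nu)-3j(\mu,\nu-1)\}$$
minimal generators of bidegree $(\mu,\nu)$, where $j(\mu,\nu)=\dim_kJ_{\mu,\nu}$ is given by a closed formula. The proof degenerates the curve to trees, in the tradition of Hirschowitz \cite{Hi}. It also uses elementary modifications of bundles, as for instance in \cite{Ran}, and Borel's fixed point theorem, as in the theory of generic initial ideals.

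Section 5 draws the consequences for implicitization and says what remains open.

\section{The main theorem}

Let $K_\bullet$ be the Koszul complex of $f_0,\ldots,f_n$, with $K_\ell$ generated in degree $\ell d$, and let $Z_\ell$ and $H_\ell$ be its cycles and homology. The approximation complex $\Z$ of \cite{HSV} has terms $(\Z_\ell)_\mu=(Z_\ell)_{\mu+\ell d}\otimes_kR'(-\ell)$, its differential is linear in the $T_i$, and $H_0(\Z)=\sym_R(I)$. Its higher homology is supported on $V(I)$, and vanishes under (F) by \cite[Theorem 4]{BC}.

We write $\indeg$ and $\fin$ for the lowest and highest degrees of a graded module. The threshold degree has two expressions, equal by Koszul duality \cite[Section 2]{BCS}:
\begin{align*}
\mu_0(I)&=(n-1)(d-1)-\min\{\indeg H_1,\ \indeg H^0_\im(H_1)-d\}\\
&=\max\{\fin H^0_\im(H_0)-d,\ \fin H^1_\im(H_1)-2d\}+1.
\end{align*}
Given $\mu$ and a graded $R$-module $N$, set $N\{\ell\}:=N_{\mu+\ell d}\otimes_kR'(-\ell)$.

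\begin{thm}\label{main}
Let $\dim R/I\leq1$ and $\mu\geq0$. There is a minimal complex $P=(P^0\to P^1\to P^2)$ of finite graded free $R'$-modules, with
\begin{align*}
P^0&=\textstyle\bigoplus_{\ell\geq2}H^0_\im(H_1)\{\ell\}\ \oplus\ \bigoplus_{\ell\geq3}H^1_\im(H_2)\{\ell\},\\
P^1&=\textstyle\bigoplus_{\ell\geq1}H^0_\im(H_0)\{\ell\}\ \oplus\ \bigoplus_{\ell\geq2}H^1_\im(H_1)\{\ell\},\\
P^2&=\textstyle\bigoplus_{\ell\geq1}H^1_\im(H_0)\{\ell\},
\end{align*}
which has the following properties.
\begin{itemize}
\item[(i)] $H^i_\im(\sym_R(I))_\mu\simeq H^i(P)$ for all $i>0$.
\item[(ii)] There is an exact sequence
$$0\to H^1_\im(H_1(\Z))_\mu\to H^0(P)\to(J/J\lr{1})_\mu\to0.$$
In particular, under {\rm(F)} one has $(J/J\lr{1})_\mu\simeq\ker(P^0\to P^1)$.
\item[(iii)] The modules in {\rm(i)} all vanish if and only if $P^1=P^2=0$. This holds for every $\mu\geq\mu_0(I)$, and fails for $\mu=\mu_0(I)-1$.
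\end{itemize}
\end{thm}

\begin{proof}
Consider the \v{C}ech double complex $C^q_\im(Z_\ell)_{\mu+\ell d}\otimes_kR'(-\ell)$. Its \v{C}ech differential is defined over $k$, hence split, and the other differential has entries in $R'_1$. By the perturbation lemma \cite[Lemma 3.5]{EFS}, its total complex is homotopy equivalent to a minimal complex $P$ with
$$P^i=\textstyle\bigoplus_\ell H^{\ell+i}_\im(Z_\ell)\{\ell\}.$$

To identify these terms, use the complex $0\to Z_\ell\to K_\ell\to\cdots\to K_0\to0$, whose homology modules are the $H_j$ with $j<\ell$. The modules $K_0,\ldots,K_\ell$ have no local cohomology in degree $\mu+\ell d$. Also $H^a_\im(H_j)=0$ for $a\geq2$. So both hypercohomology spectral sequences degenerate, and as vector spaces
$$H^{\ell+i}_\im(Z_\ell)_{\mu+\ell d}\simeq\bigoplus_{j<\ell,\ a-j+1=i}H^a_\im(H_j)_{\mu+\ell d}.$$
Now $H_j=0$ for $j>2$. Moreover $H^0_\im(H_2)=0$, because $H_2$ is zero or a shift of the canonical module of the one-dimensional ring $R/I$. This gives the stated terms. They vanish for $\ell>n$, since $Z_\ell$ does.

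In the spectral sequence $H^q_\im(H_\ell(\Z))_\mu\Rightarrow H^{q-\ell}(P)$, the terms with $q\geq2$ and $\ell\geq1$ are zero. Hence it degenerates, and (i) and (ii) follow.

The equivalence in (iii) is Nakayama's lemma, applied first to $P^2$ and then to $P^1$. By the second expression for $\mu_0(I)$, the module $P^1$ is zero for $\mu\geq\mu_0(I)$ and nonzero for $\mu=\mu_0(I)-1$. It remains to treat $P^2$. Let $T_i$ act on $R$ by $f_i$. Then $H_j=\tor^{R'}_j(R,k)$, so a minimal resolution shows that $\indeg H_2\geq\indeg H_1+d$. By local duality,
$$\fin H^1_\im(H_0)=(n+1)d-n-\indeg H_2\leq nd-n-\indeg H_1<\mu_0(I)+d.$$
Thus $P^2=0$ for $\mu\geq\mu_0(I)$.
\end{proof}

Under (F) and for $\mu\geq\mu_0(I)$, we get $(J/J\lr{1})_\mu\simeq P^0$. Since $H^1_\im(H_2)$ is, up to shift, the graded dual of $R/I^{\rm sat}$, this recovers \cite[Theorem 1]{BCS}. The resolution given there extends as follows.

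\begin{cor}\label{cone}
Assume {\rm(F)}, let $\mu\geq0$, and let $F_\bullet$ be the minimal free resolution of $\ker(P^0\to P^1)$. Then the $i$-th module in the minimal free resolution of $(\cs_I^*)_\mu$ is $(\Z_i)_\mu\oplus F_{i-1}$.
\end{cor}

\begin{proof}
Take the mapping cone of $F_\bullet\to(\Z_\bullet)_\mu$. It is minimal, because $F_i$ is generated in degrees at least $i+2$ and $(\Z_i)_\mu$ in degree $i$.
\end{proof}

\section{The $\im$-primary case}

When $I$ is $\im$-primary, $H^1_\im(I^\nu)=R/I^\nu$, and Theorem~\ref{main} reads
\begin{equation}\label{four}
0\to(J/J\lr{1})_\mu\to\bigoplus_{\ell\geq2}H_1\{\ell\}\to\bigoplus_{\ell\geq1}H_0\{\ell\}\to N_\mu\to0,
\end{equation}
where $N_\mu:=\bigoplus_{\nu}(R/I^\nu)_{\mu+\nu d}$. In this case the sequence is close to the duality of \cite{CPU}. We use it to treat general surfaces in degree one. For curves, the Buchsbaum--Rim complex was used in the same way in \cite{Bu}.

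\begin{prop}\label{surf}
Let $n=3$, let $k$ be algebraically closed of characteristic zero, and let the $f_i$ be general of degree $d\geq3$. Put $b=\binom{d+3}{2}-12$, $h=\binom{d-2}{2}$,
$$F=R'(-2)^{b+3-h}\oplus R'(-3)^h,\qquad G=R'(-1)^b.$$
Then $J_1$ has the minimal free resolution
$$0\to\sym^2(G^*)(-d^2)\to(F^*\otimes G^*)(-d^2)\to(\textstyle\bigwedge^2F^*)(-d^2)\to J_1\to0.$$
For $\nu\geq1$, one has $(I^\nu)_{\nu d+1}=R_{\nu d+1}$ if and only if $\nu\geq d^2-5$.
\end{prop}

\begin{proof}
We have $\fin H_0=2d-2$ by \cite[Section 3.1]{BCS}, and $(H_1)_j$ is dual to $(H_0)_{4d-3-j}$. So $I$ has no linear syzygy. Hence $J\lr{1}_1=0$, the module $J_1$ has rank $3$, and \eqref{four} becomes $0\to J_1\to F\to G\to N_1\to0$.

The sheaf of $N_1$ is the cokernel of $R_1\otimes\cO\to\phi_*\cO(1)$. It is nonzero at a point only if the fibre of $\phi$ there contains a scheme of length $4$ or a collinear scheme of length $3$. These schemes form families of dimensions $8$ and $5$. They impose independent conditions on $R_d$, so lying in a fibre costs $9$ and $6$ conditions on the $f_i$, respectively. Therefore $N_1$ has finite length.

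The maximal minors of $F\to G$ thus have the generic grade $4$, and the Buchsbaum--Rim complex resolves $N_1$ \cite[Theorem A2.10]{Ei}. Its last three terms are the stated ones, since $\det F\otimes\det G^*=R'(-b-6-h)=R'(-d^2)$. The last term is generated in degree $d^2-2$, so $\fin N_1=d^2-6$. Finally, $N_1$ is generated in degree $1$.
\end{proof}

\begin{rem}\label{bfl}
Conjecture 1 of \cite{BFL} amounts to $(I^\nu)_{\nu d+1}=R_{\nu d+1}$ for $\nu\geq d^{n-1}$. So it holds for $n=3$, the case $d=2$ being in \cite{BFL}.

On the other hand, let $d\geq5$ and $\nu=d^2-6$. Then $R_1\otimes R'_\nu\to R_{\nu d+1}$ has a kernel of dimension $\binom h2>0$ and a nonzero cokernel, so maximal rank fails. For $d=5$, the $1540$ generators of $I^{19}$ have three linear syzygies, while $1540$ general ternary forms of degree $95$ have none \cite{An}. Conjecture 2 of \cite{BFL} predicts equal Hilbert functions here (its numerical hypothesis holds, with $S_{3,5,19}=22800$). It is therefore false.
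\end{rem}

\section{General plane curves}

In this section $n=2$, and $k$ is algebraically closed of characteristic zero. Write $U=R_1$, $V=R'_1$, $[a]_+=\max\{a,0\}$ and $j(\mu,\nu)=\dim_kJ_{\mu,\nu}$. For general forms, $J_0$ is generated by the implicit equation, of degree $d$.

\begin{thm}\label{curves}
Let $f_0,f_1,f_2$ be general binary forms of degree $d\geq3$, and let $\mu,\nu\geq1$.
\begin{itemize}
\item[(i)] $j(\mu,\nu)=\frac{\nu}{2}\,[(\mu+1)(\nu+3)-2d]_+$.
\item[(ii)] Suppose $\mu\leq\mu_0(I)=\lfloor(d-1)/2\rfloor$. Write $2d=(\mu+1)(\nu_0+2)+\rho$ with $0\leq\rho\leq\mu$, and set
$$a=\tfrac12\nu_0(\mu+1-\rho),\qquad c=\tfrac12(\nu_0-1)\rho,\qquad b=a-c-\mu-1.$$
Then $\rees_R(I)_\mu$ has the minimal free resolution
$$0\to\begin{matrix}R'(-\nu_0-2)^{c}\\ \oplus\\ R'(-\nu_0-1)^{[b]_+}\end{matrix}\to\begin{matrix}R'(-\nu_0-1)^{[-b]_+}\\ \oplus\\ R'(-\nu_0)^{a}\end{matrix}\to R'^{\,\mu+1}.$$
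\item[(iii)] The multiplication map
$$\alpha:(U\otimes J_{\mu-1,\nu})\oplus(V\otimes J_{\mu,\nu-1})\to J_{\mu,\nu}$$
has maximal rank. Hence $J$ has $[j(\mu,\nu)-2j(\mu-1,\nu)-3j(\mu,\nu-1)]_+$ minimal generators of bidegree $(\mu,\nu)$.
\end{itemize}
\end{thm}

We argue one bidegree at a time. This suffices, because surjectivity of $R_\mu\otimes R'_\nu\to R_{\mu+\nu d}$ propagates to larger $\mu$ and $\nu$, so that only finitely many open conditions are involved.

\subsection{Two vector bundles}

On $\PP^2$ define
$$\cM_\nu=\ker(R'_\nu\otimes\cO\to\cO(\nu)),\qquad\cK_\nu=\ker(V\otimes\cM_{\nu-1}\twoheadrightarrow\cM_\nu)\quad(\nu\geq2).$$
Fix a point $p$ with ideal $\ip$. The fibre of $\cM_\nu$ at $p$ is $\ip_\nu$. Sending $\sum T_i\otimes F_i$ to $\sum F_i\,dT_i$ identifies the fibre of $\cK_\nu$ with the sections of $\Omega(\nu)$ that vanish at $p$.

From now on $d$ is allowed to vary. A \emph{curve of type $(m,d)$} is a general morphism $\phi:\PP^1\to\PP^2$ of degree $d$, together with the line bundle $\cO(m-1)$. The cohomology of a bundle $\mathcal E$ \emph{on this type} is that of $\phi^*\mathcal E\otimes\cO(m-1)$. We call $\mathcal E$ \emph{natural} on the type if $H^0$ or $H^1$ vanishes.

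With $m=\mu+1$ we have $H^0(\cM_\nu)=J_{\mu,\nu}$. The map $V\otimes J_{\mu,\nu-1}\to J_{\mu,\nu}$ has kernel $H^0(\cK_\nu)$, and its cokernel embeds in $H^1(\cK_\nu)$. Fix $\nu$ and put
$$e=\nu+3,\qquad t=me-2d.$$
Then
\begin{equation}\label{chi}
2\chi(\cM_\nu)=\nu t,\qquad2\chi(\cK_\nu)=(\nu-1)(2t-3m)-t.
\end{equation}
Lowering $\nu$ by one lowers $t$ by $m$, and lowering $m$ by one lowers $t$ by $e$. Three types will serve as building blocks:
$$\tB:\ m=2,\ t=2;\qquad\tC:\ m=2,\ t=4;\qquad\tD:\ m=3,\ t\in\{5,6\}.$$
Thus $\tB=(2,\nu+2)$ and $\tC=(2,\nu+1)$. For $\tD$, one has $t=5$ exactly when $\nu$ is even.

Consider a map of total degree $d$ from a tree of projective lines to $\PP^2$, with a line bundle $\cL$ of total degree $m-1$. It is a limit of curves of type $(m,d)$: line bundles extend to a smoothing of the tree, and sections of globally generated ones extend because $H^1=0$. So the cohomology on the tree bounds the cohomology on the type.

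In particular, \emph{vanishing is additive}: if $H^i$ of one of our bundles vanishes on $(m',d')$ and on $(m'',d'')$, then it vanishes on their sum. To see this, translate the two curves so that they meet, and give $\cL$ the degrees $m'$ and $m''-1$.

\subsection{The Hilbert function}

Let $m\in\{2,3\}$ and $d=\sum a_i$, with $a_i\geq1$ and $i\in\mathbb Z/m$. For each $i$, take a general line $u_i$ through $p$ and $a_i-1$ general lines $\ell_{ij}$. We use the same letters for their equations. Put $c_i=u_i\prod_j\ell_{ij}$, and let $\ia_i$ be the ideal of the points $\ell_{ij}\cap\ell_{il}$, $j\neq l$. For $a_i\geq2$ this ideal is generated by the products $\prod_{l\neq j}\ell_{il}$. It has the Hilbert function of the $(a_i-2)$-th power of the ideal of a point, where a power with exponent $\leq0$ is the unit ideal. Let $x$ be an affine coordinate on $\PP^1$, and fix distinct scalars $x_i$.

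\begin{lem}\label{model}
There is a family of morphisms $\phi_\epsilon$ of degree $d$, with $\phi_\epsilon(\infty)=p$, such that every element of $\lim_{\epsilon\to0}H^0(\cM_\nu)$ has the form $\sum_ic_ih_i\prod_{l\neq i}(x-x_l)$, where $h_i\in R'_{\nu-a_i}$ and
\begin{equation}\label{star}
\sum_{j\neq i}\frac{c_jh_j}{x_i-x_j}\in\ia_i\quad\text{for all }i.
\end{equation}
The same holds for $\cK_\nu$, with $\omega_i\in H^0(\Omega(\nu-a_i))$ in place of $h_i$ and $\ia_i\Omega$ in place of $\ia_i$.
\end{lem}

\begin{proof}
Use affine coordinates with origin $p$. Let $u_i$ have direction $v_i$, and let $\ell_{ij}$ have direction $w_{ij}$ and pass through $v_i/s_{ij}$. Set
$$\phi_\epsilon(x)=\sum_i\Bigl(\frac{\epsilon v_i}{x-x_i}+\sum_j\frac{\epsilon^2w_{ij}}{x-x_i-\epsilon s_{ij}}\Bigr).$$
Substituting $x=x_i+\epsilon s$, or $x=x_i+\epsilon s_{ij}+\epsilon^2s$, and letting $\epsilon\to0$ parametrizes $u_i$, or $\ell_{ij}$. So if $F=\lim F_\epsilon$, then $c_i$ divides $F(x_i,T)$. Lagrange interpolation gives the stated form.

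The lines $\ell_{ij}$ and $\ell_{il}$ cross transversally at a point $z$. By the implicit function theorem there are $x'\neq x''$, both tending to $x_i$, with $\phi_\epsilon(x')=\phi_\epsilon(x'')=z_\epsilon\to z$. As $F_\epsilon(x,z_\epsilon)$ vanishes at $x'$ and $x''$, we get $\partial_xF(x_i,z)=0$. This is \eqref{star}. For $\cK_\nu$, apply the result to the three coefficients of the $dT_i$.
\end{proof}

Thus $h^0$ is at most the dimension of the solution space of \eqref{star}. The bound persists when the system is specialized. For $m=2$ the system says $h_{i+1}\in\ia_i$.

For $m=3$, let $q_i$ be the coordinate point with ideal $\iq_i=(T_{i+1},T_{i+2})$, and take $p$ general. Move the $\ell_{ij}$ to distinct lines through $q_i$. Then $\ia_i$ tends to $\iq_i^{a_i-2}$, and we may specialize further so that
\begin{equation}\label{cones}
c_i=u_ig_i(T_{i+1},T_{i+2}),\qquad g_i\text{ any form of degree }a_i-1.
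\end{equation}
If the $a_i$ differ by at most one, take $c_{i+1}=uT_i^{a_{i+1}-1}$, with $u$ a general line through $p$. Then $c_{i+1}$ is a unit at $q_i$ and $c_{i+2}\in\iq_i^{a_i-2}$, so the system becomes
\begin{equation}\label{cyc}
h_{i+1}\in\iq_i^{a_i-2}\quad\text{for all }i.
\end{equation}

\begin{prop}\label{natM}
The bundle $\cM_\nu$ is natural on every type with $m\geq2$.
\end{prop}

\begin{proof}
If $m\geq d$, then $H^1=0$, because two general $f_i$ generate every form of degree at least $2d-1$.

Let $m\in\{2,3\}$ and $d>m$, and choose $a_i$ that differ by at most one. The integers $\tau_i=e-a_i-a_{i+1}$ have sum $t$, and are all $\geq0$ or all $\leq0$. The space of possible $h_{i+1}$ has dimension $0$ if $\tau_i\leq0$, and $\tau_i(\nu+a_i-a_{i+1})/2$ if $\tau_i\geq0$. Summing over $i$ gives $h^0\leq[\nu t/2]_+$, as required.

Let $m\geq4$. If $d\leq e$, then $H^1$ vanishes on $(2,d)$, hence on $(m,d)$. Otherwise write $(m,d)=(2,e)+(m-2,d-e)$. There is no cohomology on $(2,e)$, so we conclude by additivity and induction.
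\end{proof}

This proves Theorem~\ref{curves}(i).

\subsection{Transversality}

We now require $\phi(\infty)=p$. \emph{Evaluation} is the map from $H^0$ to the fibre at $\infty$; in Lemma~\ref{model} it is $\sum c_ih_i$. For $\cM_\nu$, we denote its image by $W\subset\ip_\nu$. Fix a line $L$ through $p$, and put $Q=H^0(\Omega(\nu)|_L(-p))$, a space of dimension $2\nu-3$. For $\cK_\nu$, evaluation followed by restriction to $L$ gives a map $H^0(\cK_\nu)\to Q$, whose image we denote by $\Sigma$.

Call an irreducible family of subspaces of a vector space $E$ \emph{transverse} if, for every subspace $N\subset E$, its general member maps to $E/N$ with maximal rank.

\begin{lem}\label{trans}
Let $\nu\geq2$.
\begin{itemize}
\item[(a)] On type $\tB$, the spaces $W$ have dimension $\nu=h^0(\cM_\nu)$ and form a transverse family in $\ip_\nu$.
\item[(b)] On type $\tC$, with $\nu\geq3$, we have $H^1(\cK_\nu)=0$. The spaces $\Sigma$ have dimension $\nu-3=h^0(\cK_\nu)$ and form a transverse family in $Q$.
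\item[(c)] On type $\tC$, the spaces $W$ have dimension $2\nu$. If $N\subset\ip_\nu$ has codimension at least $4\nu-4$, then $W\cap N=0$ for general $W$.
\end{itemize}
\end{lem}

\begin{proof}
The three families are stable under the Borel group $\Gamma$ that fixes $p$ and $L$. The subspaces $N$ of a given dimension for which an assertion fails form a closed $\Gamma$-stable subset of a Grassmannian. By Borel's fixed point theorem, we may suppose that $N$ is $\Gamma$-stable. It is then enough to exhibit one good limit of members of the family. We take these limits from Lemma~\ref{model}. In each case the solution space has dimension $\chi$, so it equals the limit of $H^0$.

Take $p=(1:0:0)$, and affine coordinates $u,v$ centred at $p$. Write lines that miss $p$ as $\ell=1+\beta u+\gamma v$. Let $c$ be the product of all the $\ell_{ij}$; it is a unit of $\cO_p$.

(a) The subspace $N$ is spanned by monomials and is stable under $u\partial_{T_0}$ and $v\partial_{T_0}$. Hence $N'=N+\ip^{\nu+1}\cO_p$ is an \emph{ideal}, and $\ip_\nu/N=\ip\cO_p/N'$. Multiplication by $c$ is an automorphism of this quotient, so we may disregard $c$.

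Choose the coordinates so that $u=u_0$ and $v=u_1$. The limit of $W$ is spanned by the $\nu$ elements $cu/\ell_{1j}$ and $cv/\ell_{0j}$, and we are free to divide the $\nu$ lines between the two groups. In characteristic zero, the functions $1/\ell$ with $\ell$ general span every quotient $\cO_p/\ip^r$. So the $u/\ell$ and $v/\ell$ span $\ip\cO_p/N'$. Choose the lines one after another, each in a suitable group. The rank then grows by one at each step until the quotient is filled.

(b) Let $L=\{v=0\}$. The space $Q$ has the basis
$$u^i\,du\quad(1\leq i\leq\nu-2),\qquad u^j\,dv\quad(1\leq j\leq\nu-1),$$
whose members have distinct torus weights. The substitution $T_0\mapsto T_0+\lambda T_1$ shows that $N$ is spanned by a final segment of each list. Hence $Q/N$ is a quotient of the $k[[u]]$-module $uk[[u]]\,du\oplus uk[[u]]\,dv$, and again we may disregard $c$.

Take $a_0=2$ and $a_1=\nu-1$, and write $\ell_j=\ell_{1j}$. Then $\omega_1=0$, and $\omega_0$ is a linear syzygy of the products $\prod_{l\neq j}\ell_l$. So the solutions evaluate to the span of the $\nu-3$ forms
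\begin{equation}\label{dlog}
c\,u_0\,d\log(\ell_j/\ell_1),\qquad2\leq j\leq\nu-2.
\end{equation}
On $L$ we have $u\,d\log\ell=u(\beta\,du+\gamma\,dv)/(1+\beta u)$. These forms span $Q/N$ as $\ell$ varies, and they still do after one of them is subtracted from all the others. We conclude as in (a).

(c) We may suppose $\codim N=4\nu-4$, so that $N\neq0$. Take $a_0=1$, $a_1=\nu$, and general coordinates $u=u_0$, $v=u_1$. The limit of $W$ is
$$c\cdot\langle\, v,\ u,\ u^2/\ell_j,\ uv/\ell_j\ :\ 1\leq j\leq\nu-1\,\rangle.$$
The ideal $N'$ has colength $4\nu-3>\nu+1$, so its order is between $2$ and $\nu$. Therefore $v\notin N'+(u)$, and $A=\cO_p/(N':u)$ has length at least $3\nu-3$. It remains to make $1$ and the $u/\ell_j$, $v/\ell_j$ independent in $A$.

Suppose that at most $\nu-2$ lines have been chosen. The space $\Lambda$ of functionals on $A$ that kill the elements obtained so far has dimension at least $\nu$. The rule
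$$\lambda\mapsto g_\lambda(\beta,\gamma)=\lambda(\log\ell)$$
embeds $\Lambda$ in the polynomials of degree at most $\nu-1$ without constant term. The gradient of $g_\lambda$ is $(\lambda(u/\ell),\lambda(v/\ell))$. If no general $\ell$ could be added, the map $\mathbb A^2\to\Lambda^*$ given by the $g_\lambda$ would have a curve as its image. A general line through the origin would dominate that curve, so the $g_\lambda$ would restrict injectively to the line. This gives $\dim\Lambda\leq\nu-1$, a contradiction.
\end{proof}

For odd $m$ we need one more block.

\begin{lem}\label{blockD}
On type $\tD$, with $\nu\geq3$ and $\nu\neq4$, we have $H^1(\cK_\nu)=0$ and $H^0(\cK_\nu)\to Q$ is injective. For $\nu=4$ we have $H^0(\cK_\nu)=0$.
\end{lem}

\begin{proof}
Put $\theta_i=T_{i+1}dT_{i+2}-T_{i+2}dT_{i+1}$. We use repeatedly that
$$H^0(\iq_i^r\,\Omega(r+1))=k[T_{i+1},T_{i+2}]_{r-1}\cdot\theta_i.$$

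\emph{Case $\nu=2a-1$.} Here $d=3a$; take all $a_i=a$. By \eqref{cyc}, $\omega_{i+1}=h_i\theta_i$ with $h_i\in k[T_{i+1},T_{i+2}]_{a-3}$. This gives $3a-6=\chi$ solutions, with evaluation $u\sum T_i^{a-1}h_i\theta_i$.

Suppose this vanishes on a general line $L$ through $p$. The relations among the $\theta_i$ in $\Omega|_L$ are generated by $\sum T_i\theta_i=0$. So the three forms $T_i^{a-2}h_i$ agree on $L$. Their common value has degree $2a-5$ and is divisible by $(T_0T_1T_2)^{a-2}$, hence is zero. As $q_i\notin L$, all the $h_i$ vanish.

\emph{Case $\nu=2b$.} Here $d=3b+2$ and $\chi=b-3$. Take $(a_0,a_1,a_2)=(b,b+1,b+1)$. In \eqref{cones}, first put $g_2=T_1^b$. The condition at $q_0$ becomes
$$\omega_1=h\theta_0,\qquad h\in k[T_1,T_2]_{b-3}.$$
Keep this condition. In the other two, let $p$ tend to $q_0$, and specialize to $c_1=T_2^{b+1}$, $c_2=T_1^{b+1}$ and $c_0=g(T_1,T_2)$, a general form of degree $b$. After rescaling $\omega_1$ and $\omega_2$, they read
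\begin{equation}\label{two}
g\omega_0\equiv T_2^{b+1}\omega_1\pmod{\iq_2^{b-1}},\qquad g\omega_0\equiv T_1^{b+1}\omega_2\pmod{\iq_1^{b-1}}.
\end{equation}

We claim that a solution is determined by $h$. If $h=0$, then $\omega_0=h'\theta_2$ with $h'\in k[T_0,T_1]_{b-2}$. In the chart $T_1=1$, contract the second congruence with $T_0\partial_{T_0}+T_2\partial_{T_2}$. The contraction of $\omega_2$ has degree at most $b-2$. So the part of degree $b-1$ of $g(1,T_2)\,T_0\,h'(T_0,1)$ is zero. No coefficient of $g$ vanishes, so $h'=0$, and then $\omega_2=0$. This proves the claim, and settles the case $b=2$.

Let $b\geq3$, and pull \eqref{two} back to the line $T_0=0$. There $\omega_0=h_0\theta_0$ with $\deg h_0=b-2$, while $\omega_1$ and $\omega_2$ are multiples of $\theta_0$ by forms of degree $b-3$. The congruences show that $h_0$ determines $h$. They also show that the coefficients of $T_1^{b-2}T_2^b$ and $T_1^bT_2^{b-2}$ in $gh_0$ vanish. For general $g$ these are two independent conditions on $h_0$. So there are at most $b-3$ independent solutions, and $H^1=0$.

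For injectivity we may use any marked point and any line through its image, since such data form an irreducible family. Take a general line $L$, and a point of $\phi_\epsilon^{-1}(L)$ that tends to $x_1$. In the limit the map is, up to a scalar, $c_1\omega_1|_L$. This determines $h$, hence the solution.
\end{proof}

\subsection{Free resolutions}

\begin{prop}\label{natK}
For $\nu\geq2$, the bundle $\cK_\nu$ is natural on every type with $m\geq2$. If $\nu\geq3$ and $t\geq2m$, then $H^1(\cK_\nu)=0$.
\end{prop}

\begin{proof}
Since $\cK_2$ is a line bundle, we may suppose $\nu\geq3$. Then $\tor_1^{R'}(\ip,k)_\nu=0$, so $\cK_\nu$ is a quotient of $\bigwedge^2V\otimes\cM_{\nu-2}$. With Proposition~\ref{natM}, this gives the last assertion.

If $t<2m$, the type is $r\tC+s(0,1)$ for even $m$, and $\tD+r\tC+s(0,1)$ for odd $m$, with $r,s\geq0$. Leave aside for now the case of odd $m$ with $\nu=4$.

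Form a comb whose handle is contracted to $p$. At points $x_i$ of the handle attach general teeth of types $\tC$ and $\tD$, as the decomposition prescribes, each with its own line bundle. At points $y_1,\ldots,y_s$ attach copies of $L$, with the trivial bundle. On the handle, let $\deg\cL$ be one less than the number of $x_i$.

The sections of $\cK_\nu|_L$ are the forms that vanish along $L$. By Lemmas~\ref{trans}(b) and \ref{blockD} and Lagrange interpolation, the space $H^0$ on the comb is therefore the kernel of
$$\bigoplus_i\Sigma_i\to Q^s,\qquad(w_i)\mapsto\Bigl(\sum_i\frac{w_i}{y_j-x_i}\Bigr)_j.$$
The dimension of the source minus that of the target is $\chi(\cK_\nu)$. Let $\cV$ be the bundle on $\PP^1$ of $Q$-valued functions with at most a simple pole at each $x_i$, with residue in $\Sigma_i$. The kernel is $H^0(\cV(-s-1))$, and $\chi(\cV(-s-1))=\chi(\cK_\nu)$. So it suffices to show that $\cV$ is balanced, that is, that its summands have degrees differing by at most one.

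Allow the poles one at a time, starting with that of $\tD$ if it is present. The first modification of a trivial bundle is balanced. Suppose the current bundle is $\cO(a)^{r'}\oplus\cO(a+1)^{r''}$, and let $N\subset Q$ be the fibre of the second summand at the next point $x_i$. For the modified bundle $\cV'$, the groups $H^0$ and $H^1$ of $\cV'(-a-2)$ are the kernel and cokernel of $\Sigma_i\to Q/N$. One of them vanishes, by Lemma~\ref{trans}(b). Also $H^0(\cV'(-a-3))=0=H^1(\cV'(-a-1))$. Hence $\cV'$ is balanced.

Finally let $\nu=4$ and $m$ be odd. If $r=0$, then $H^0=0$ by Lemma~\ref{blockD} and additivity. If $r\geq1$, additivity and the even case reduce us to showing that $H^0=0$ on $\tD+\tC$, where $\chi=0$. Glue curves of types $\tD$ and $\tC$ at $p$, with line bundles of degrees $3$ and $1$. On the first, $H^1=0$ by the last assertion, so the sections form a space of dimension $12$. They evaluate injectively into the fibre of $\cK_4$, which has dimension $13$. The sections on the second curve evaluate to a line. By \eqref{dlog} these lines span $\ip_1\cdot H^0(\Omega(3))$, which is the whole fibre because $H^1(\Omega(2))=0$. So a general one avoids the hyperplane, and $H^0=0$.
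\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}(ii)]
By (i), the module $J_\mu$ starts in degree $\nu_0$, and its Hilbert series is
$$(az^{\nu_0}-bz^{\nu_0+1}-cz^{\nu_0+2})/(1-z)^3.$$
By Proposition~\ref{natK}, it has $[-b]_+$ minimal generators in degree $\nu_0+1$ and none in higher degrees. The $R'$-module $\rees_R(I)_\mu$ has positive depth, so the first syzygy module of $J_\mu$ is free. The Hilbert series determines its degrees.
\end{proof}

\subsection{Minimal generators}

We prove Theorem~\ref{curves}(iii), with $m=\mu+1$.

\emph{Step 1: reductions.} If $J_{\mu-1,\nu}=0$, the statement is trivial for $\nu=1$ and is Proposition~\ref{natK} otherwise. If $\nu\geq d$, then $t\geq2m$ and $\alpha$ is onto. These two remarks cover $m=2$. Suppose next that $m\geq3$, $\nu<d$ and $J_{\mu,\nu-1}=0\neq J_{\mu-1,\nu}$. The kernel and cokernel of $\alpha$ are then $H^0$ and $H^1$ of $\cM_\nu$ on $(m-2,d)$. One of them vanishes, by Proposition~\ref{natM} or because $J_{0,\nu}=0$.

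It remains to treat the range
$$m\geq3,\qquad\nu\geq2,\qquad t>m,\qquad t\geq e,$$
which we do for all $d\geq1$ by induction on $m$. On a curve with line bundle $\cL$, omitting pull-backs, put
$$\cG=\ker\bigl((U\otimes\cM_\nu(-1))\oplus(V\otimes\cM_{\nu-1})\to\cM_\nu\bigr)\otimes\cL,$$
where twists come from $\PP^1$. There is an exact sequence
\begin{equation}\label{G}
0\to\cM_\nu(-2)\otimes\cL\to\cG\to V\otimes\cM_{\nu-1}\otimes\cL\to0.
\end{equation}
In our range, $H^1(\cM_\nu(-1)\otimes\cL)=H^1(\cM_{\nu-1}\otimes\cL)=0$. So $H^0(\cG)$ and $H^1(\cG)$ are the kernel and cokernel of $\alpha$, and we must prove $h^1(\cG)\leq[-\chi(\cG)]_+$. For $t=e$ this is Proposition~\ref{natK}.

Below we degenerate to a union $C'\cup C''$ of curves of types $(m',d')$ and $(m'',d'')$, glued at $p$. We give $\cL$ the degrees $m'$ and $m''-1$, and we give $\cO(1)$ the degrees $1$ and $0$. The pencil $U$ extends to the smoothing, so semicontinuity applies to $\cG$.

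\emph{Step 2: $t\geq e+2$.} If $t\geq m+e-1$, then $\cM_{\nu-1}\otimes\cL$ is globally generated, by Proposition~\ref{natM}. So $VJ_{\mu,\nu-1}$ maps onto the fibre of $\cM_\nu$ at a point. The kernel of this evaluation lies in $UJ_{\mu-1,\nu}$, hence $\alpha$ is onto. If $t\leq m+e-2$ and $m\leq4$, then $m=4$ and $t=e+2$. As $t$ is even, $\nu\geq3$ and $t\geq2m$, so $\alpha$ is onto again.

Suppose then that $m\geq5$ and $t\leq m+e-2$. Take $C''$ of type $\tB$. The type $(m-2,d-\nu-2)$ of $C'$ lies in our range; let $\cG'$ be its bundle, and $\cL'$ its line bundle. We have an exact sequence $0\to\cG'\to\cG\to\cG|_{C''}\to0$. By \eqref{G}, $H^1(\cG|_{C''})=0$ and $H^0(\cG|_{C''})=W''$. The connecting map is the composite
$$W''\subset\ip_\nu\to H^1(\cM_\nu(-2)\otimes\cL')\to H^1(\cG').$$
Both arrows are onto, because $C'$ is in our range. Lemma~\ref{trans}(a) gives $h^1(\cG)=[h^1(\cG')-\nu]_+$ on the union. Since $\chi(\cG)=\chi(\cG')+\nu$, we conclude by induction.

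\emph{Step 3: $t=e+1$.} Now $m$ and $\nu$ are even, and $m\geq4$. Put $\sigma=2t-3m$, an even integer. If $\sigma>0$, then either $\nu\geq6$, or $\nu=4$ and $\sigma=4$. In both cases $\chi(\cK_\nu)\geq0$ by \eqref{chi}, so $\alpha$ is onto. Suppose from now on that $\sigma\leq0$.

Consider a union $C'\cup C''$ such that, on each component, $H^1(\cM_{\nu-1})=0$ and evaluation is injective on $H^0(\cM_\nu)$. Let $Y'\subset W'$ and $Y''\subset W''$ be the images of $V\otimes H^0(\cM_{\nu-1})$. If $W'+W''=\ip_\nu$, we claim that
\begin{equation}\label{bound}
h^1(\cG)\leq\codim(Y'+W'')+\codim(W'+Y'').
\end{equation}
Indeed, on the union $\cM_\nu(-1)\otimes\cL$ has $H^0=W'\cap W''$ and $H^1=0$. So $H^1(\cG)$ is still the cokernel of $\alpha$. The target of $\alpha$ is an extension of $W''$ by $W'$. Multiplying by a linear form that vanishes at the node, and by one that does not, we see that the image contains $Y'+(W'\cap W'')$ and projects onto $Y''+(W'\cap W'')$. This proves \eqref{bound}.

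\emph{Suppose $\sigma<0$, or $\nu=2$.} Take $C''$ of type $\tB$, so that $Y''=0$. On $C'$ we have $t'=e-1$. Evaluation is injective there by Proposition~\ref{natM} if $m\geq6$. If $m=4$, then $\nu=2$ and $C'$ is a cubic, which lies on no conic, so the same holds. Thus $\codim W'=\nu/2$. By Proposition~\ref{natK},
$$\codim Y'=2-(\nu-1)\sigma/2\geq\nu.$$
Lemma~\ref{trans}(a) gives $W'+W''=\ip_\nu$ and $Y'\cap W''=0$. So the right side of \eqref{bound} is $2-\nu/2-(\nu-1)\sigma/2$, which equals $-\chi(\cG)$.

\emph{Suppose $\sigma=0$ and $\nu>2$.} Then $m=4r$ and $\nu=6r-4$ with $r\geq2$, and $\dim\ip_\nu=3r\nu-3r+2$. Write $r=r'+r''$ with $r',r''\geq1$. Take $C'$ and $C''$ of types $r'(\tB+\tC)$ and $r''(\tB+\tC)$. By Propositions~\ref{natM} and \ref{natK}, evaluation is injective on both, and
$$\dim W'=3r'\nu,\qquad\dim Y'=3r'(\nu-1).$$
By \eqref{bound} and symmetry, it suffices to show that $Y'+W''=\ip_\nu$.

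First, $r$ general spaces $W$ of type $\tC$ are independent. This follows from Lemma~\ref{trans}(c), because $\dim\ip_\nu-2\nu(r-1)=\nu(\nu+13)/6\geq4\nu-4$ for $\nu\geq8$. By Lemma~\ref{trans}(a), they remain independent when we add $r'$ general spaces of type $\tB$.

Degenerate $C'$ to a comb with handle contracted to $p$ and with $r'$ teeth of each of the types $\tB$ and $\tC$. Give $\cL$ degree $1$ on the teeth and $2r'-1$ on the handle. Then $H^1(\cM_\nu)=0$ on the comb, and evaluation at a general point of the handle has as image the sum of the spaces $W$ of the teeth. By semicontinuity, $W'$ is independent of $r''$ general spaces of type $\tC$, and so is $Y'$.

Add to $Y'$ these spaces, and then $r''$ general spaces of type $\tB$. By Lemma~\ref{trans}(a), the sum has dimension $\min\{\dim\ip_\nu,\,3r\nu-3r'\}=\dim\ip_\nu$. Degenerating $C''$ to a comb in the same way, we obtain $Y'+W''=\ip_\nu$. This completes the proof of Theorem~\ref{curves}.\qed

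\section{Application to implicitization}

Keep the hypotheses of Theorem~\ref{curves}. For $1\leq\mu\leq\mu_0(I)$, the presentation matrix of $\rees_R(I)_\mu$ has $\mu+1$ rows and drops rank exactly on the curve. Its columns are $a$ moving curves of degree $\nu_0=\lfloor2d/(\mu+1)\rfloor-2$ and $[-b]_+$ moving curves of degree $\nu_0+1$.

\begin{cor}
For three general binary forms of degree $d\geq3$ and every $\nu\geq1$,
$$\reg(I^\nu)=\nu d+\max\Bigl\{1,\Bigl\lceil\frac{2d}{\nu+3}\Bigr\rceil-1\Bigr\}.$$
For $1\leq\mu<\mu_0(I)$, the module $(J/J\lr{1})_\mu=J_\mu$ is not free, so the presentation matrix above is not square.
\end{cor}

\begin{proof}
By Theorem~\ref{curves}(i), for $\mu\geq1$ we have $(I^\nu)_{\mu+\nu d}=R_{\mu+\nu d}$ exactly when $(\mu+1)(\nu+3)\geq2d$. For $\mu=0$ equality never holds, as the curve is singular. If $\mu<\mu_0(I)$, then $2d>4(\mu+1)$. So either $\rho>0$ and $\nu_0\geq2$, giving $c>0$, or $\rho=0$ and $\nu_0\geq3$, giving $b>0$.
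\end{proof}

Thus the threshold is optimal for the freeness statement of \cite{BCS} as well. Theorem~\ref{curves}(i) also proves Conjecture 2 of \cite{BFL} for $n=2$.

\begin{expl}
Let $d=10$, so that $\mu_0(I)=4$. The ideal $J$ has $28$ minimal generators:
$$\begin{array}{c|ccccccc}
(\mu,\nu)&(5,1)&(4,2)&(3,3)&(2,4)&(2,5)&(1,8)&(0,10)\\ \hline
\text{number}&2&5&6&2&4&8&1
\end{array}$$
In degree $\mu=2$, the resolution of $\rees_R(I)_2$ is
$$0\to R'(-6)^3\to R'(-5)^4\oplus R'(-4)^2\to R'^{\,3}.$$
\end{expl}

Two questions are not settled here. For $n\geq3$, Theorem~\ref{main} presents the torsion in every degree, but below the threshold we have computed its Betti numbers for general forms only when $n=3$ and $\mu=1$. By Remark~\ref{bfl}, maximal rank cannot be the whole answer there. For $n=2$, we have found the generators of $J$ over $S$ and its resolution over $R'$, but not its higher syzygies over $S$.

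\end{document}
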